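\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\zcal}{\mathcal{Z}}
\newcommand{\xcal}{\mathcal{X}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\dist}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\begin{frontmatter}
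\title{A Markov solution of the 3D stochastic Navier-Stokes equations in the whole space and its exponential mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier-Stokes equations in $\R^3$ with linear friction and a nondegenerate additive Gaussian noise of finite energy are studied. No size condition is imposed on the viscosity, the friction, the force or the noise. A Markov family of martingale solutions is constructed whose laws depend continuously on the initial velocity, uniformly in time. This family has exactly one invariant measure and converges to it exponentially fast. It does not have the strong Feller property, on which the 3D theory in bounded domains rests. The proof uses a coupling in which two solutions agree exactly in an expanding ball containing their possible singularities, and approach each other outside that ball. A Markov family with continuous dependence on the data is obtained also without friction.
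\end{abstract}
\end{frontmatter}

\section{Introduction.}

\noindent
Let $\nu>0$ and $\gamma>0$. We study a viscous incompressible fluid which fills the space $\R^3$ and obeys the equations
\begin{equation}\label{E:NS0}
 du+\bigl[(u\cdot\nabla)u-\nu\Delta u+\gamma u+\nabla p\bigr]\,dt=f\,dt+G\,dW(t),\qquad \diver u=0,\qquad t\ge0 .
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$. The friction $\gamma u$ takes the place of the Poincar\'e inequality, $f$ is a deterministic force, and $W$ is a cylindrical Wiener process. The operator $G$ is subject to assumption (A.3) of Section \ref{S:SNS}. A typical admissible noise is a spatially homogeneous Gaussian field, multiplied by $(1+|x|^2)^{-a/2}$ with any $a>3/2$ and projected on the divergence-free fields, see Section \ref{S:Example}.

\medskip\noindent
After a change of units we have $\nu=\gamma=1$, and the problem takes the form
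\[
 du+[Au+B(u)]\,dt=f\,dt+G\,dW(t),\qquad u(0)=u_0,
\]
in the space $H$ of square integrable divergence-free fields. Brze\'zniak and Motyl \cite{BM} proved that martingale solutions of the stochastic Navier-Stokes equations exist in unbounded 3D domains. Their uniqueness is not known. We ask whether the solutions can nevertheless be arranged into a Markov process which is stable under changes of $u_0$, and whether this process has a single statistical equilibrium.

\medskip\noindent
We answer both questions affirmatively for \eqref{E:NS0}. Let $E:=H\cap L^5$. Theorem \ref{T:main} provides a transition function $P_t(u_0,\cdot)$ on $E$ whose Markov processes are martingale solutions, and a probability measure $\mu$, such that
\[
 \lim_{u_0'\to u_0}\ \sup_{t\ge0}\ \dist\bigl(P_t(u_0',\cdot),P_t(u_0,\cdot)\bigr)=0
 \qquad\mbox{and}\qquad
 \dist\bigl(P_t(u_0,\cdot),\mu\bigr)\le C\bigl(1+|u_0|_H^2\bigr)e^{-\lambda t}.
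\]
Here $\dist$ is the dual-Lipschitz distance on $E$. No rate of decay of $u_0$ at infinity is required. The transition function is a limit of those of the tamed equations
\[
 du+[Au+B(u)+\Pi g_n(u)]\,dt=f\,dt+G\,dW(t),\qquad g_n(u):=(|u|^2-n)_+\,u,
\]
where $\Pi$ is the Leray projection. The main task is to prove the two displayed properties for these equations uniformly in $n$.

\medskip\noindent
There are two classical ways of comparing solutions issued from different points, and neither is available here. The first is to shift the noise so that the solutions become equal before either can lose regularity. In $\R^3$ this fails, because a noise of finite energy cannot erase the behaviour of $u_0$ at infinity. Indeed, arbitrarily close initial data may have mutually singular transition probabilities at all times, see Theorem \ref{T:singular}. The second way is to shift the noise so that the difference of the solutions tends to zero as $t\to\infty$. This needs a stability estimate valid for all times, and in 3D no such estimate is known across a singularity.

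\medskip\noindent
We use each method in its own region of space. By Lemmas \ref{L:far} and \ref{L:good}, with high probability a solution $u$ stays small in $L^5$, for all times, outside a ball of radius $R(t)=R_0e^{\kappa t}$, where $\kappa$ is small. In Lemma \ref{L:shield} we construct a nonanticipating control $h$ and a field $w$ such that $u+w$ solves the equation with the additional force $h$, starts from a prescribed point near $u_0$, and
\[
 w(t,x)=0\quad\mbox{for } t\ge2\tau,\ |x|\le R(t),\qquad\qquad \|w(t)\|_E\le Ce^{-t/2}\|w(0)\|_E .
\]
Here $\tau$ is a short time. After time $2\tau$ nothing needs to be known about $u$ inside the ball. The control must be smooth and localized, although $u$ is rough and the pressure is nonlocal. For this reason we do not cut off the solution. We cut off the vector potential of the Stokes kernel, at a scale which shrinks as the source approaches the ball. Since the cost of $h$ is polynomial in $R(t)$, the Girsanov Theorem applies on the whole half-line.

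\medskip\noindent
The mathematical study of the stochastic Navier-Stokes equations goes back to Bensoussan and Temam \cite{BT}. Martingale solutions were constructed, among others, by Flandoli and G\c{a}tarek \cite{FG} in bounded domains, by Mikulevicius and Rozovskii \cite{MR} in $\R^d$, and in \cite{BM} in unbounded domains. The ergodic theory in 3D was begun by Da Prato and Debussche \cite{DPD}, who obtained a uniquely ergodic transition semigroup as a limit of Galerkin semigroups. It was developed by Debussche and Odasso \cite{DO}, Flandoli and Romito \cite{FR08}, and Romito and Xu \cite{RX}. Exponential mixing is due to Odasso \cite{Od} and Romito \cite{Ro}. These papers concern a bounded domain or the torus, and they rely on the strong Feller property or on an exact coupling. For equations in which a strong nonlinear multiplicative noise prevents blow-up we refer to \cite{BFZ,BZZ}.

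\medskip\noindent
In unbounded 2D domains, invariant measures were constructed by Brze\'zniak and Li \cite{BL} and by Brze\'zniak, Motyl and Ondrej\'at \cite{BMO}. Brze\'zniak and Ferrario \cite{BF} found stationary solutions of the damped equations in $\R^2$ and $\R^3$. Mixing in an unbounded 2D domain was proved by Nersesyan \cite{N} for a bounded noise. For a white noise in $\R^2$ it was proved, with a polynomial rate, by Nersesyan and Zhao \cite{NZ}; see also \cite{Z} for infinite-energy solutions in a pipe. The extension to three dimensions, possibly through Markov selections, is posed as an open problem in \cite[Section 1.2]{NZ}. Theorem \ref{T:main} gives such an extension for a noise which is nondegenerate in all directions. To our knowledge it is the first result on unique ergodicity for the 3D equations with additive white noise in an unbounded domain. We do not treat boundaries or the gradient-dependent noise of \cite{BM}. As in \cite{DPD}, we do not claim that the Markov solution itself is unique.

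\medskip\noindent
Several ingredients are borrowed. Extracting a semigroup from equicontinuous approximations is the plan of \cite{DPD}, and proving mixing uniformly in the approximation is that of \cite{Od}. Taming was introduced by R\"ockner and Zhang \cite{RZ}. Lemma \ref{L:far} adapts the $\eps$-regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN}, see also \cite{Ku}, which was applied to stochastic equations in \cite{FR02}. Asymptotic coupling through the Girsanov Theorem is taken from \cite{H,Ma,KS}, and cutting off a kernel near the diagonal is the classical way of building a parametrix. The new step is Lemma \ref{L:shield} together with the coupling based on it.

\medskip\noindent
Section \ref{S:Setting} fixes the spaces and the kernels. Section \ref{S:Det} contains the deterministic results. The assumptions and the notions of solution are stated in Section \ref{S:SNS}, and the main theorem is proved in Section \ref{S:Main}. Section \ref{S:Example} gives an example of the noise. In Section \ref{S:Further} we disprove the strong Feller property and discuss the case $\gamma=0$. The proofs of three lemmas of Section \ref{S:Det} are in Appendices A and B.

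\section{Functional setting}\label{S:Setting}

\subsection{Notations.}

\noindent
We put $B_R:=\{|x|<R\}$, $D_R:=\{|x|>R\}$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$. Our conventions are $(u\otimes w)_{ij}=u_iw_j$, $(\nabla w)_{ij}=\partial_iw_j$ and $(\diver F)_j=\partial_iF_{ij}$. The letter $C$ denotes constants which may change from line to line. \emph{They never depend on the taming parameter $n$.}

\subsection{Basic definitions}

\noindent
Let $\vcal$ be the space of smooth, compactly supported, divergence-free fields on $\R^3$. Its closures in $L^2$ and $H^1$ are $H$ and $V$, with the norms $|u|_H=\|u\|_2$ and $\|u\|_V^2=\|u\|_2^2+\|\nabla u\|_2^2$. Let $\Pi$ be the Leray projection and
\[
 A:=I-\Delta,\qquad S(t):=e^{-tA},\qquad B(u):=\Pi\diver(u\otimes u).
\]
For any measurable function $u$ and any measurable set $D$ we write
\[
 \|u\|_E:=\|u\|_2+\|u\|_5,\qquad \|u\|_{E(D)}:=\|u1_D\|_E .
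\]
The space $E:=H\cap L^5$ is a separable Banach space, $V\hookrightarrow E\hookrightarrow H$, and the Borel subsets of $E$ are Borel in $H$. By the Rellich Theorem, a bounded subset of $V$ on which $\|u\|_{E(D_R)}\to0$ uniformly as $R\to\infty$ is relatively compact in $E$. The semigroup $S$ is strongly continuous and contractive on $E$. Splitting its kernel at $|x|=R/2$ gives
\begin{equation}\label{E:tail}
 \|S(t)u\|_{E(D_R)}\le\|u\|_{E(D_{R/2})}+CR^{-1}\|u\|_E,\qquad t\ge0 .
\end{equation}
For $\beta\in(0,1]$ let $V_\beta$ be the Hilbert space of those $u\in V$ for which $\|u\|_{V_\beta}:=\|\langle x\rangle^\beta u\|_{H^1}$ is finite. Then $S$ is strongly continuous on $V_\beta$ and
\begin{equation}\label{E:Vbeta}
 \|S(t)u\|_{V_\beta}\le Ce^{-t/2}\|u\|_{V_\beta},\qquad \|u\|_{E(D_R)}\le CR^{-\beta}\|u\|_{V_\beta}.
\end{equation}
For $T>0$ we put
\[
 \zcal_T:=C([0,T];H)\cap L^2(0,T;V)\cap L^4\bigl((0,T)\times\R^3\bigr).
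\]

\medskip\noindent
Let $\lcal$ be the class of Borel functions $\phi:H\to[0,1]$ such that $|\phi(u)-\phi(u')|\le\|u-u'\|_E$ whenever $u-u'\in E$. For probability measures on $H$ we define
\[
 \dist(\mu,\mu'):=\sup_{\phi\in\lcal}\Bigl|\int\phi\,d\mu-\int\phi\,d\mu'\Bigr| .
\]
Every $1$-Lipschitz function $E\to[0,1]$, extended by zero, belongs to $\lcal$. In particular $1_E\in\lcal$. On the set $\mathcal{P}(E)$ of probability measures on $E$, the metric $\dist$ is complete and induces the weak convergence.

\subsection{Some kernels}

\noindent
Let $\Gamma_t$ be the heat kernel and let
\[
 \Psi(t,\cdot):=e^{-t}\,\Gamma_t*\frac1{4\pi|\cdot|},\qquad \varrho(t,x):=|x|+\sqrt t .
\]
The function $\Psi$ is smooth on $([0,\infty)\times\R^3)\setminus\{(0,0)\}$. There it satisfies $(\partial_t+A)\Psi=0$ and $|\nabla^l\Psi|\le C_le^{-t}\varrho^{-1-l}$. Since $\curl\curl=-\Delta\Pi$, for a vector field $F_0$ and a matrix field $F_1$, each lying in some $L^p$ with $1<p<3$, we have
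\begin{equation}\label{E:Oseen}
 S(t)\Pi(\diver F_1+F_0)=\curl\bigl(k_1(t)*F_1+k_0(t)*F_0\bigr),\qquad t>0 .
\end{equation}
The entries of $k_j$ are linear combinations of spatial derivatives of $\Psi$ of order $j+1$. Thus
\begin{equation}\label{E:kj}
 (\partial_t+A)k_j=0,\qquad |\nabla^lk_j|\le C_le^{-t}\varrho^{-2-j-l},\qquad j=0,1,\quad l\ge0 .
\end{equation}
Both $|k_j|$ and $|\nabla k_j|$ are bounded by a multiple of $\bar k_j:=e^{-t}(\varrho^{-3-j}+\varrho^{-2-j})$.

\begin{lemma}\label{L:conv}
For all measurable $a,w$ and all $t>0$,
\begin{align*}
 \bigl\|\bar k_1(t)*(|a||w|)\bigr\|_E&\le Ce^{-t}(1+t^{-4/5})\|a\|_5\|w\|_E,\\
 \bigl\|\bar k_0(t)*(|a|^2|w|)\bigr\|_E&\le Ce^{-t}(1+t^{-3/5})\|a\|_5^2\|w\|_E .
\end{align*}
\end{lemma}

\begin{proof}
By scaling, $\|\bar k_1(t)\|_{5/4}\le Ce^{-t}(t^{-4/5}+t^{-3/10})$ and $\|\bar k_0(t)\|_{5/3}\le Ce^{-t}(t^{-3/5}+t^{-1/10})$. It remains to apply the Young and H\"older inequalities, once in $L^2$ and once in $L^5$.
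\end{proof}

\section{Deterministic results}\label{S:Det}

\subsection{The tamed equation}

\noindent
For $n\in\N$ and $u\in\R^3$ let $g_n(u):=(|u|^2-n)_+u$. We have $g_n(0)=0$ and
\begin{equation}\label{E:g1}
\begin{gathered}
 |g_n(u)|^{4/3}\le g_n(u)\cdot u,\qquad |g_n(u)|\le n^{-1/2}g_n(u)\cdot u,\\
 |g_n(u)-g_n(u')|\le3\max(|u|,|u'|)^2\,|u-u'| .
\end{gathered}
\end{equation}
The first of these inequalities and the Young inequality give
\begin{equation}\label{E:g2}
 g_n(u)\cdot(u-z)\ge\tfrac14\,g_n(u)\cdot u-\tfrac14|z|^4,\qquad u,z\in\R^3 .
\end{equation}
For a given $z\in C([0,T];E)$ we consider the equation
\begin{equation}\label{E:v}
 \partial_tv+Av+B(u)+\Pi g_n(u)=0,\qquad u:=v+z .
\end{equation}
Its pressure is
\begin{equation}\label{E:p}
 p=p_1+p_2,\qquad p_1:=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j),\qquad p_2:=(-\Delta)^{-1}\diver g_n(u).
\end{equation}

\begin{lemma}\label{L:tamed}
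For every $v(0)\in H$ equation \eqref{E:v} has a unique solution $v\in\zcal_T$. It is continuous with respect to $v(0)$, and $v(t)$ is a Borel function of $v(0)$ and $z|_{[0,t]}$. Moreover,
\begin{equation}\label{E:energy_v}
 \frac d{dt}|v|_H^2+2\|v\|_V^2+\frac12\int g_n(u)\cdot u\le\frac12\|z\|_4^4+2\bigl(\|v\|_{10/3}\|z\|_5+\|z\|_4^2\bigr)\|v\|_V .
\end{equation}
If $\phi(t,x)\ge0$ is smooth and does not depend on $x$ for large $|x|$, then
\begin{multline}\label{E:LEI}
 \frac d{dt}\int\phi|v|^2+\int\phi\Bigl(2|\nabla v|^2+2|v|^2+\frac12|g_n(u)|^{4/3}\Bigr)
 \le\int|v|^2(\partial_t\phi+\Delta\phi)\\
 +\int(|v|^2u+2pv)\cdot\nabla\phi+2\int(u\otimes z):\nabla(\phi v)+\frac12\int\phi|z|^4 .
\end{multline}
\end{lemma}

\begin{lemma}\label{L:local}
There is an absolute constant $c_0>0$ with the following property. If $v(0)=0$, $\sup_{t\le T}\|z(t)\|_E\le L$ and $L(1\wedge T)^{1/5}\le c_0$, then
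\[
 \|v(t)\|_E\le c_0^{-1}L^2(1\wedge t)^{1/5}\le L,\qquad t\le T .
\]
\end{lemma}

\noindent
Both lemmas are proved in Appendix A.

\subsection{Regularity far from the origin}

\noindent
The next lemma bounds a subcritical norm of the solution outside a ball whose radius is polynomial in the energy.

\begin{lemma}\label{L:far}
There are absolute constants $\eps_*\in(0,1)$ and $C_*\ge1$ with the following property. Let $n\in\N$, $T>0$, $0<\eps\le\eps_*$, $N\ge1$ and $R\ge\eps^{-6}N^4$. Let $v$ solve \eqref{E:v} with $v(0)=0$, and assume that
\begin{gather*}
 \sup_{t\le T}\bigl(|u(t)|_H^2+\|z(t)\|_E^2\bigr)+\int_0^T\bigl(\|u\|_V^2+\|g_n(u)\|_{4/3}^{4/3}\bigr)\,dt\le N,\\
 \sup_{t\le T}\|z(t)\|_{E(D_R)}\le\eps .
\end{gather*}
Then for all $t\le T$
\[
 \|v(t)\|_{L^2(D_{2R})}\le C_*\eps^2\qquad\mbox{and}\qquad\|u(t)\|_{E(D_{3R})}\le C_*\eps .
\]
\end{lemma}

\begin{proof}
The proof is given in Appendix B.
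\end{proof}

\subsection{A control which shields an expanding ball}

\noindent
Let us fix $m\in\N$ and put $\kappa:=1/(4m+8)$. In the following lemma no assumption is made on $u$ in the set $\{t>2\tau,\ |x|\le R(t)\}$.

\begin{lemma}\label{L:shield}
There is $\eps_0=\eps_0(m)\in(0,1)$, and for all $\tau\in(0,\frac12]$ and $R_0\ge1$ there are $\delta_0,C_0>0$, such that the following holds. Let $n\in\N$ and $R(t):=R_0e^{\kappa t}$. Let $u$ be a measurable vector field on $[0,\infty)\times\R^3$ with
\begin{equation}\label{E:hyp}
 \|u(t)\|_5\le\eps_0\tau^{-1/5}\quad\mbox{for }t\le2\tau,\qquad\quad \|u(t)\|_{L^5(D_{R(t)})}\le\eps_0\quad\mbox{for }t\ge0 .
\end{equation}
Let $w_0\in E$ and $\|w_0\|_E\le\delta_0$. Then there exist divergence-free fields $w$ and $h$ such that:
\begin{description}
\item[(a)] $w\in\zcal_T$ for every $T$, $w(0)=w_0$, and
\begin{equation}\label{E:w}
 \partial_tw+Aw+\Pi\bigl[\diver(u\otimes w+w\otimes u+w\otimes w)+g_n(u+w)-g_n(u)\bigr]=h;
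\end{equation}
\item[(b)] $w(t)=0$ in $B_{R(t)}$ for $t\ge2\tau$, and $\|w(t)\|_E\le C_0e^{-t/2}\|w_0\|_E$ for $t\ge0$;
\item[(c)] $h(t)=0$ in $D_{3R(t)}$, and $\|h(t)\|_{C^m}\le C_0e^{-t/2}\|w_0\|_E$ for $t\ge0$;
\item[(d)] the restrictions of $w$ and $h$ to $[0,t]$ are measurable functions of $u|_{[0,t]}$.
\end{description}
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $m$, while $C_\tau$ may depend also on $\tau$.

\medskip\noindent
\emph{Step 1. The cut-off.} Let
\[
 d(t,x):=\min\Bigl\{1,\ \max\Bigl\{0,\ 2-\frac t\tau,\ \frac{|x|}{R(t)}-1\Bigr\}\Bigr\}.
\]
This function vanishes exactly on $\{t\ge2\tau,\ |x|\le R(t)\}$. It equals $1$ if $t\le\tau$ or $|x|\ge2R(t)$, and
\begin{equation}\label{E:dLip}
 |d(t,x)-d(s,y)|\le|x-y|+|t-s|/\tau .
\end{equation}
We fix three smooth functions with values in $[0,1]$. The function $\eta_1$ vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. The function $\eta_2$ equals $1$ on $B_2$ and vanishes on $D_3$. The function $\zeta(t,x)$ equals $1$ where $\varrho\le\frac12$ and vanishes where $\varrho\ge1$. Put
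\[
 \chi(t,x):=1-\eta_1(t/\tau)\,\eta_2\bigl(x/R(t)\bigr),\qquad \ell=\ell(s,y):=\tfrac14\tau\,d(s,y).
\]
Then $d=1$ on the support of $\chi$. For $s\le t$ and $d(s,y)>0$ we define $\Theta=\Theta(t,x;s,y)$ by
\[
 1-\Theta:=\bigl(1-\chi(t,x)\bigr)\Bigl(1-\zeta\Bigl(\frac{t-s}{\ell^2},\frac{x-y}{\ell}\Bigr)\Bigr).
\]
Below, $\varrho$, $k_j$ and $\bar k_j$ are evaluated at $(t-s,x-y)$.

If $(t,x)$ lies in the support of $\Theta(\cdot,\cdot\,;s,y)$, then either $d(t,x)=1$ or $\varrho\le\ell$. In both cases $d(s,y)\le2d(t,x)$, in the second one by \eqref{E:dLip}. Moreover $|\nabla_x\Theta|\le C(1+\varrho^{-1})$. Hence by \eqref{E:kj}
\begin{equation}\label{E:K1}
 |\nabla_x(\Theta k_j)|\le C\,\bar k_j\,1_{\{d(s,y)\le2d(t,x)\}} .
\end{equation}
It is essential that this constant depends neither on $\tau$ nor on $R_0$.

On the support of $1-\Theta$ we have $|x|\le3R(t)$ and $\varrho\ge\ell/2$, and therefore $\varrho\ge\ell(1+|x-y|)/4$. So $(1-\Theta)k_j$ is smooth in $(t,x)\in[s,\infty)\times\R^3$. Put $M:=m+6$. The Leibniz rule and \eqref{E:kj} give
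\begin{equation}\label{E:K2}
 \bigl|\partial_t^i\nabla_x^l[(1-\Theta)k_j]\bigr|\le C_\tau\,\frac{e^{-(t-s)}\,d(s,y)^{-M}}{(1+|x-y|)^{2}},\qquad i\le1,\quad 2i+l\le m+3 .
\end{equation}

\medskip\noindent
\emph{Step 2. The modified Duhamel operator.} For a pair $F=(F_0,F_1)$ vanishing on $\{d=0\}$ let
\begin{align*}
 \scal[F](t,x)&:=\curl\sum_{j=0,1}\int_0^t\!\!\int\Theta\,k_j\,F_j(s,y)\,dy\,ds,\\
 b[F](t,x)&:=\sum_{j=0,1}\int_0^t\!\!\int(1-\Theta)\,k_j\,F_j(s,y)\,dy\,ds .
\end{align*}
For the pairs used below, Lemma \ref{L:conv} and \eqref{E:K1} show that these integrals converge absolutely for almost every $x$ and that the curl may be taken under the integral sign. By \eqref{E:Oseen},
\begin{equation}\label{E:S}
 \scal[F](t)=\int_0^tS(t-s)\Pi(\diver F_1+F_0)(s)\,ds-\curl b[F](t).
\end{equation}
For the initial value we put $b_0(t):=(1-\chi(t))\,(k_0(t)*w_0)$ and
\begin{equation}\label{E:w0}
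 w^0(t):=\curl\bigl(\chi(t)\,(k_0(t)*w_0)\bigr)=S(t)w_0-\curl b_0(t).
\end{equation}
The field $b_0$ vanishes for $t\le\tau/2$ and for $|x|\ge3R(t)$. By \eqref{E:kj} and the Schwarz inequality,
\begin{equation}\label{E:b0}
 |\partial_t^i\nabla^lb_0(t,x)|\le C_\tau e^{-t}|w_0|_H,\qquad i\le1,\quad 2i+l\le m+3 .
\end{equation}

Let $\xcal$ be the Banach space of measurable functions $w:[0,\infty)\to E$ which vanish on $\{d=0\}$ and for which
\[
 \|w\|_{\xcal}:=\sup_{t\ge0}e^{t/2}\bigl\|d(t,\cdot)^{-M}w(t)\bigr\|_E<\infty .
\]
The field $w^0$ is supported in $\{d=1\}$, and $\|w^0(t)\|_E\le C_\tau R(t)^{3/2}e^{-t}\|w_0\|_E$ by \eqref{E:w0} and \eqref{E:b0}. Hence
\begin{equation}\label{E:w0X}
 \|w^0\|_{\xcal}\le C_\tau R_0^{3/2}\|w_0\|_E .
\end{equation}

\medskip\noindent
\emph{Step 3. The fixed point.} For $w\in\xcal$ let
\[
 F_1(w):=u\otimes w+w\otimes u+w\otimes w,\qquad F_0(w):=g_n(u+w)-g_n(u).
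\]
These functions vanish on $\{d=0\}$. Let $w,w'$ belong to the closed ball of radius $\eps_0$ in $\xcal$, and put $a:=|u|1_{\{d>0\}}+|w|+|w'|$. By \eqref{E:g1} and \eqref{E:hyp},
\begin{equation}\label{E:F}
\begin{gathered}
 |F_1(w)-F_1(w')|\le2a|w-w'|,\qquad |F_0(w)-F_0(w')|\le3a^2|w-w'|,\\
 \|a(s)\|_5\le3\eps_0\bigl(1+\tau^{-1/5}1_{\{s\le2\tau\}}\bigr).
\end{gathered}
\end{equation}
By \eqref{E:K1}, the weight $d^{-M}$ can be moved from $(t,x)$ to $(s,y)$ at the cost of a factor $2^M$. Lemma \ref{L:conv} then shows that the Lipschitz constant of $w\mapsto\scal[F(w)]$ on this ball is at most
\[
 C\sup_{t\ge0}\int_0^te^{-(t-s)/2}\Bigl[\bigl(1+(t-s)^{-4/5}\bigr)\|a(s)\|_5+\bigl(1+(t-s)^{-3/5}\bigr)\|a(s)\|_5^2\Bigr]ds .
\]
The integrals of the two time kernels over an interval of length $2\tau$ are bounded by $C\tau^{1/5}$ and $C\tau^{2/5}$. So the above quantity is at most $C\eps_0$. We fix $\eps_0$ so that it does not exceed $\frac12$.

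Using \eqref{E:w0X}, we choose $\delta_0$ so that $\|w^0\|_{\xcal}\le\eps_0/2$. As $F(0)=0$, the Picard iterations converge to a solution of
\begin{equation}\label{E:fix}
 w=w^0-\scal[F(w)],\qquad \|w\|_{\xcal}\le2\|w^0\|_{\xcal}.
\end{equation}
This proves (b).

\medskip\noindent
\emph{Step 4. The control.} Let $F:=F(w)$ and $b:=b[F]-b_0$. By \eqref{E:F} with $w'=0$,
\[
 \|d^{-M}F_1(s)\|_{5/2}+\|d^{-M}F_0(s)\|_{5/3}\le C_\tau e^{-s/2}\|w\|_{\xcal}.
\]
The function $(1+|x|)^{-2}$ belongs to $L^{5/3}\cap L^{5/2}$. Hence by \eqref{E:K2} and the Fubini Theorem $b[F]$ is absolutely continuous in time, with
\[
 \partial_tb[F](t,x)=\sum_j\int\bigl[(1-\Theta)k_j\bigr]_{s=t}F_j(t,y)\,dy+\sum_j\int_0^t\!\!\int\partial_t\bigl[(1-\Theta)k_j\bigr]F_j(s,y)\,dy\,ds .
\]
From \eqref{E:K2}, \eqref{E:b0}, \eqref{E:w0X} and the H\"older inequality we get
\[
 \|b(t)\|_{C^{m+3}}+\|\partial_tb(t)\|_{C^{m+1}}\le C_\tau R_0^{3/2}e^{-t/2}\|w_0\|_E .
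\]
Moreover, $b(0)=0$ and $b(t)=0$ in $D_{3R(t)}$. Thus
\[
 h:=(\partial_t+A)\curl b
\]
satisfies (c). By \eqref{E:S}, \eqref{E:w0} and \eqref{E:fix},
\[
 w(t)=S(t)w_0-\int_0^tS(t-s)\Pi(\diver F_1+F_0)(s)\,ds+\curl b(t),
\]
which gives \eqref{E:w}. By \eqref{E:F}, $F_1$ is bounded in $L^2$ and $F_0$ is bounded in $L^{6/5}\hookrightarrow H^{-1}$, uniformly in time. The linear theory gives $w\in C([0,T];H)\cap L^2(0,T;V)$, and (b) gives $w\in L^4$. This proves (a). Finally, each Picard iterate and the formula for $h$ use only the past of $u$, which proves (d).
\end{proof}

\section{Stochastic Navier-Stokes equations}\label{S:SNS}

\noindent
The substitution $u(t,x)=\sqrt{\nu\gamma}\,\tilde u(\gamma t,\sqrt{\gamma/\nu}\,x)$ reduces \eqref{E:NS0} to the case $\nu=\gamma=1$ and preserves the assumptions below. It is therefore sufficient to study the problem
\begin{equation}\label{E:NS}
 du+[Au+B(u)]\,dt=f\,dt+G\,dW(t),\qquad u(0)=u_0 .
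\end{equation}

\medskip\noindent
\textbf{Assumptions.} There are $\beta\in(0,1]$ and $m\in\N$ such that:
\begin{description}
\item[(A.1)] $W=\sum_kW^ke_k$, where $(e_k)$ is an orthonormal basis of a separable Hilbert space $Y$ and the $W^k$ are independent standard Brownian motions;
\item[(A.2)] $f\in V_\beta$;
\item[(A.3)] $G:Y\to V_\beta$ is a Hilbert-Schmidt operator. Every divergence-free $\varphi\in H^m$ which vanishes in $D_R$ for some $R\ge1$ belongs to the range of $G$, and its preimage of minimal norm satisfies
\begin{equation}\label{E:G}
 |G^{-1}\varphi|_Y\le CR^m\|\varphi\|_{H^m}.\tag{G}
\end{equation}
\end{description}
The number $\beta$ may be arbitrarily small and $m$ arbitrarily large. So the intensity of the noise may decay at any polynomial rate, in space and in frequency, which is compatible with the Hilbert-Schmidt condition. The number $m$ in Lemma \ref{L:shield} is from now on the one in \eqref{E:G}.

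\medskip\noindent
The first definition below is that of \cite[Definition 4.1]{BM}, with the mean energy inequality added.

\begin{definition}\label{D:mart}
A \textbf{martingale solution} of \eqref{E:NS} with initial value $u_0\in H$ consists of a stochastic basis, a cylindrical Wiener process $W$ on it, and a progressively measurable process $u$ with the following properties. For every $T$, almost all paths of $u$ are weakly continuous in $H$ and belong to $L^2(0,T;V)$. For all $t\ge0$ and $\varphi\in\vcal$, almost surely,
\[
 (u(t)-u_0,\varphi)_H+\int_0^t\langle Au+B(u),\varphi\rangle\,ds=t(f,\varphi)_H+(GW(t),\varphi)_H .
\]
Finally, with $\|G\|$ denoting the Hilbert-Schmidt norm of $G:Y\to H$,
\begin{equation}\label{E:EI}
 \e|u(t)|_H^2+2\e\int_0^t\langle Au,u\rangle\,ds\le|u_0|_H^2+2\e\int_0^t(f,u)_H\,ds+t\|G\|^2<\infty .
\end{equation}
\end{definition}

\begin{definition}\label{D:Markov}
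A \textbf{Markov solution} of \eqref{E:NS} is a transition function $P_t(u_0,\cdot)$ on $E$ with the following property. For each $u_0\in E$ there is a martingale solution $u$ with initial value $u_0$ such that $\p(u(t)\in E)=1$ for every $t$, and $u$ is a Markov process with this transition function.
\end{definition}

\noindent
The Markov property is required at all times, and not merely at almost all times.

\section{Existence and mixing of a Markov solution}\label{S:Main}

\begin{theorem}\label{T:main}
Under assumptions (A.1)--(A.3), problem \eqref{E:NS} has a Markov solution with the following properties.
\begin{description}
\item[(i)] The map $(t,u_0)\mapsto P_t(u_0,\cdot)$ is continuous from $[0,\infty)\times E$ to $\mathcal{P}(E)$. For every $u_0\in E$,
\[
 \sup_{t\ge0}\dist\bigl(P_t(u_0',\cdot),P_t(u_0,\cdot)\bigr)\to0\qquad\mbox{as }\ \|u_0'-u_0\|_E\to0 .
\]
\item[(ii)] There is exactly one invariant probability measure $\mu$. It satisfies $\int\|u\|_V^2\,d\mu<\infty$, and there are $C,\lambda>0$ such that
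\[
 \dist\bigl(P_t(u_0,\cdot),\mu\bigr)\le C(1+|u_0|_H^2)e^{-\lambda t},\qquad t\ge0,\quad u_0\in E .
\]
\item[(iii)] For every $u_0\in H$ there is a martingale solution $u$ with initial value $u_0$ such that
\[
 \Bigl|\e\phi(u(t))-\int\phi\,d\mu\Bigr|\le C(1+|u_0|_H^2)e^{-\lambda t},\qquad t\ge0,
\]
for all $1$-Lipschitz functions $\phi:H\to[0,1]$.
\end{description}
\end{theorem}

\subsection{Tamed approximation}

\noindent
We approximate \eqref{E:NS} by
\begin{equation}\label{E:tamed}
 du+[Au+B(u)+\Pi g_n(u)]\,dt=f\,dt+G\,dW(t),\qquad u(0)=u_0\in H .
\end{equation}
Let
\[
 z^0(t):=\int_0^tS(t-s)\bigl(f\,ds+G\,dW(s)\bigr).
\]
By \eqref{E:Vbeta} and the maximal inequality for stochastic convolutions, see \cite{DPZ}, the process $z^0$ is continuous in $V_\beta$ and
\begin{equation}\label{E:z0}
 \sup_{k\ge0}\e\sup_{k\le t\le k+1}\|z^0(t)\|_{V_\beta}^2<\infty .
\end{equation}
By Lemma \ref{L:tamed} with $z=z^0$, equation \eqref{E:tamed} is solved path by path, and the solution is unique in $\zcal_T$. It is adapted, and it defines a Markov semigroup $P^n_t$ on $H$. If $u_0\in E$, then
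\begin{equation}\label{E:split}
 z(t):=S(t)u_0+z^0(t),\qquad v:=u-z
\end{equation}
satisfy \eqref{E:v} with $v(0)=0$. We put
\[
 \ecal(t):=\sup_{s\le t}\bigl(|u(s)|_H^2+\|z^0(s)\|_{V_\beta}^2\bigr)+\int_0^t\Bigl(\|u\|_V^2+\int g_n(u)\cdot u\,dx\Bigr)ds .
\]

\begin{lemma}\label{L:apriori}
For all $u_0\in H$, $n\in\N$ and $t\ge0$,
\[
 \e|u(t)|_H^2\le e^{-t}|u_0|_H^2+C,\qquad \e\,\ecal(t)\le C(1+|u_0|_H^2+t),
\]
and inequality \eqref{E:EI} holds.
\end{lemma}

\begin{proof}
We apply the It\^o formula to a spatial mollification of $u$. Since $u\in\zcal_T$, the mollification can be removed, and we obtain
\[
 d|u|_H^2+2\Bigl(\|u\|_V^2+\int g_n(u)\cdot u\,dx\Bigr)dt=\bigl(2(f,u)_H+\|G\|^2\bigr)dt+2(u,G\,dW)_H .
\]
Localization and expectation give \eqref{E:EI}, the first estimate, and the bound for the integral in $\ecal$. The Burkholder-Davis-Gundy inequality and \eqref{E:z0} bound the supremum.
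\end{proof}

\subsection{The coupling}

\noindent
Let $\eps_1:=\min(\eps_*,\eps_0/C_*)$ and $\lambda_1:=\beta\kappa/8$. For $L\ge1$ we define
\[
 \kcal_L:=\bigl\{u_0\in E:\ \|u_0\|_E\le L,\ \ \|u_0\|_{E(D_L)}\le\eps_1/2\bigr\}.
\]
Every $u_0\in E$ belongs to some $\kcal_L$, and $\kcal_1$ contains the ball of radius $\eps_1/2$ in $E$.

\begin{lemma}\label{L:good}
For all $L\ge1$ and $\eps>0$ there are $\tau\in(0,\frac12]$ and $R_0\ge1$ with the following property. For every $n$ and every $u_0\in\kcal_L$ there is a stopping time $\sigma$ such that $u1_{[0,\sigma]}$ satisfies \eqref{E:hyp} and
\[
 \p(k-1\le\sigma<k)\le\tfrac12\eps\,e^{-\lambda_1k},\qquad k=1,2,\dots
\]
\end{lemma}

\begin{proof}
For $K>L^2$ let $\sigma:=\inf\{t:\ecal(t)\ge Ke^{2\lambda_1t}\}$. By Lemma \ref{L:apriori} and the Chebyshev inequality,
\[
 \p(k-1\le\sigma<k)\le C(1+L^2+k)K^{-1}e^{-2\lambda_1(k-1)} .
\]
We fix $K$ so large that the asserted bound follows.

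We use the splitting \eqref{E:split}. For $t\le\sigma\wedge1$ we have $\|z(t)\|_E\le L':=CK^{1/2}$. We choose $\tau$ so that $L'(2\tau)^{1/5}\le c_0$ and $2L'\le\eps_0\tau^{-1/5}$. Then Lemma \ref{L:local} gives the first inequality in \eqref{E:hyp}.

Now let $t\le\sigma$. We apply Lemma \ref{L:far} on $[0,t]$, with $\eps_1$ in place of $\eps$ and with
\[
 N:=CKe^{2\lambda_1t},\qquad R:=\tfrac13R_0e^{\kappa t}.
\]
Its first hypothesis holds by \eqref{E:g1} and the definition of $\sigma$. As $8\lambda_1\le\kappa$, we have $R\ge\eps_1^{-6}N^4$ for all $t$ if $R_0$ is large. If $R\ge2L$, then \eqref{E:tail} and \eqref{E:Vbeta} give
\[
 \sup_{s\le t}\|z(s)\|_{E(D_R)}\le\tfrac12\eps_1+CLR^{-1}+CR^{-\beta}K^{1/2}e^{\lambda_1t}.
\]
As $\lambda_1\le\beta\kappa$, this is at most $\eps_1$ for all $t$ if $R_0$ is large. Hence $\|u(t)\|_{L^5(D_{R(t)})}\le C_*\eps_1\le\eps_0$.
\end{proof}

\begin{lemma}\label{L:coupling}
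For all $L\ge1$ and $\eps>0$ there is $\delta>0$ with the following property. Let $n\in\N$, $u_0\in\kcal_L$ and $\|u_0'-u_0\|_E\le\delta$. Then there exist solutions $u,u'$ of \eqref{E:tamed} with these initial values, driven by Wiener processes $W,W'$ on one probability space, and a stopping time $\rho\in\{1,2,\dots,\infty\}$ of the filtration $\gcal_k$ generated by $(W,W')|_{[0,k]}$, such that:
\begin{description}
\item[(a)] for each of $W,W'$, the increments after time $k$ are independent of $\gcal_k$;
\item[(b)] on $\{\rho=\infty\}$ we have $\|u(t)-u'(t)\|_E\le\eps e^{-t/2}$ for all $t\ge0$;
\item[(c)] $\p(\rho=k)\le\eps e^{-\lambda_1k}$ for $k=1,2,\dots$
\end{description}
\end{lemma}

\begin{proof}
Take $\tau,R_0,\sigma$ from Lemma \ref{L:good}, and let $\delta\le\delta_0$. We apply Lemma \ref{L:shield} to $u1_{[0,\sigma]}$ and $w_0:=u_0'-u_0$. The process $\xi:=G^{-1}h$ is a progressively measurable functional of $W$. By \eqref{E:G} and the inequality $\kappa(m+\frac32)\le\frac14$, it satisfies the deterministic bound
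\[
 |\xi(t)|_Y\le CC_0R(t)^{m+3/2}e^{-t/2}\delta\le C_1\delta e^{-t/4},
\]
where $C_1$ is independent of $n$, $u_0$ and $\delta$. Let $\hat W:=W+\int_0^\cdot\xi\,ds$. Condition on $W|_{[0,k-1]}$. By the Girsanov Theorem and the Pinsker inequality, the law of the increment of $\hat W$ on $[k-1,k]$ then differs from the Wiener measure by at most $C_1\delta e^{-(k-1)/4}$ in total variation.

We construct $(W,W')$ successively on the intervals $[k-1,k]$. Given $\gcal_{k-1}$, the next increment of $W$ has the Wiener law. If $W'=\hat W$ on $[0,k-1]$, we draw the next increment of $W'$ with the Wiener law, maximally coupled with that of $\hat W$. This can be done measurably with respect to the past, see \cite[Theorem 1.2.28]{KS}. Otherwise we draw it independently. Property (a) follows.

Let $\rho$ be the first $k\ge1$ such that $\sigma<k$ or $W'|_{[0,k]}\ne\hat W|_{[0,k]}$. Then
\[
 \p(\rho=k)\le\tfrac12\eps e^{-\lambda_1k}+C_1\delta e^{-(k-1)/4},
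\]
which gives (c) for small $\delta$. On $\{\rho=\infty\}$ we have $\sigma=\infty$ and $GW'=GW+\int_0^\cdot h\,ds$. By \eqref{E:w}, on this event $u+w$ solves \eqref{E:tamed} with the data $u_0'$ and $W'$. Uniqueness in $\zcal_T$ gives $u'=u+w$. So (b) holds if $C_0\delta\le\eps$.
\end{proof}

\subsection{Uniform mixing}

\noindent
We write $\Lambda(u,u'):=1+|u|_H^2+|u'|_H^2$.

\begin{lemma}\label{L:recurrence}
Let $\ball$ be a closed ball in $E$ with centre $0$ and positive radius. There are $T,\lambda_2,C_2>0$ such that the following holds for every $n$. Let $u,u'$ solve \eqref{E:tamed} with the same noise and with initial values $u_0,u_0'\in H$. Let $\varsigma$ be the first positive multiple of $T$ at which both belong to $\ball$. Then $\e\,e^{\lambda_2\varsigma}\le C_2\Lambda(u_0,u_0')$.
\end{lemma}

\begin{proof}
Let $\Lambda_t:=\Lambda(u(t),u'(t))$. By Lemma \ref{L:apriori} there is $c\ge1$ such that $\e\Lambda_T\le\frac12\Lambda_0+c$ for all $T\ge1$.

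Assume that $\Lambda_0\le4c$. Let $\eta>0$ be small, choose $T\ge1$ with $4ce^{1-T}\le\eta^4$, and consider the event
\[
 \Omega_\eta:=\Bigl\{\sup_{t\le T}\|z^0(t)\|_E\le\eta\Bigr\}.
\]
On this event, by \eqref{E:energy_v}, the field $v:=u-z^0$ satisfies $\frac d{dt}|v|_H^2+\|v\|_V^2\le C\eta^4$. Hence $|v(T-1)|_H^2\le C\eta^4$, and $\|v(s)\|_V^2\le C\eta^4$ for some $s\in(T-1,T)$. We apply Lemma \ref{L:local} on $[s,T]$ with $z(t):=z^0(t)+S(t-s)v(s)$ and $L:=2\eta$. It gives $\|u(T)\|_E\le4\eta$, and the same holds for $u'$. We fix $\eta$ so small that $u(T),u'(T)\in\ball$ on $\Omega_\eta$.

The number $\pi_0:=\p(\Omega_\eta)$ does not depend on $n$, and it is positive. Indeed, take $\varphi\in\vcal$ with $\|f-\varphi\|_E\le\eta/2$. Then
\[
 z^0(t)=\int_0^tS(t-s)(f-\varphi)\,ds+\int_0^tS(t-s)G\,d\bigl(W(s)+sG^{-1}\varphi\bigr).
\]
The first term has norm at most $\eta/2$. By the Cameron-Martin Theorem, the law of the second is equivalent to a centred Gaussian measure on $C([0,T];E)$, and such a measure charges every ball around $0$.

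Put $a:=\pi_0/(6c)$. If $\Lambda_0\le4c$, then $\e[1+a\Lambda_T;\,\varsigma>T]\le1-\pi_0+3ac=1-\pi_0/2$. If $\Lambda_0>4c$, this expectation is at most $1+\frac34a\Lambda_0$. In both cases it is at most $q(1+a\Lambda_0)$, where
\[
 q:=\max\Bigl\{1-\frac{\pi_0}2,\ \frac{1+3ac}{1+4ac}\Bigr\}<1 .
\]
The Markov property of the pair gives $\p(\varsigma>kT)\le q^k(1+a\Lambda_0)$, and the assertion follows.
\end{proof}

\begin{lemma}\label{L:mixing}
There are $C,\lambda>0$ such that for all $n\in\N$, $t\ge0$ and $u_0,u_0'\in H$
\[
 \dist\bigl(P^n_t(u_0,\cdot),P^n_t(u_0',\cdot)\bigr)\le C\Lambda(u_0,u_0')\,e^{-\lambda t}.
\]
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ with $\sqrt\eps\,\sum_{k\ge1}e^{-\lambda_1k/4}\le\frac14$, and take $\delta$ from Lemma \ref{L:coupling} with $L=1$. Let $\ball$ be the ball of radius $\min(\delta,\eps_1)/2$, and let $\lambda_2,C_2$ be given by Lemma \ref{L:recurrence}. Let $0<\lambda\le\min(\lambda_1/4,\lambda_2/2)$. For fixed $n$, $\phi\in\lcal$ and $t_*>0$ put
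\[
 \Delta_t(u_0,u_0'):=|P^n_t\phi(u_0)-P^n_t\phi(u_0')|,\qquad
 Q:=1\vee\sup\bigl\{e^{\lambda t}\Delta_t(u_0,u_0'):\ t\le t_*,\ u_0,u_0'\in\ball\bigr\}.
\]
The number $Q$ is finite. The Markov property at $\varsigma$, the bound $\Delta_t\le1$ and the Jensen inequality give, for all $u_0,u_0'\in H$ and $t\le t_*$,
\begin{equation}\label{E:ren}
 \Delta_t(u_0,u_0')\le Qe^{-\lambda t}\,\e\,e^{\lambda\varsigma}\le Qe^{-\lambda t}\bigl(C_2\Lambda(u_0,u_0')\bigr)^{\lambda/\lambda_2}.
\end{equation}

Now let $u_0,u_0'\in\ball$, and use the coupling of Lemma \ref{L:coupling}. We split $\e[\phi(u(t))-\phi(u'(t))]$ according to the value of $\rho$. On $\{\rho=\infty\}$ we use (b). On $\{\rho=k\}$ with $k\le t$ we condition on $\gcal_k$ and use (a) and \eqref{E:ren}. For $k>t$ we use $1\le Qe^{-\lambda(t-k)}$. With $\Lambda_k:=\Lambda(u(k),u'(k))$, this gives
\[
 \Delta_t(u_0,u_0')\le e^{-t/2}+Qe^{-\lambda t}\sum_{k\ge1}e^{\lambda k}\,\e\bigl[(C_2\Lambda_k)^{\lambda/\lambda_2};\ \rho=k\bigr].
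\]
By Lemma \ref{L:apriori}, $C_2\e\Lambda_k\le C_3$ for all $k$ and $n$. By (c) and the Schwarz and Jensen inequalities, the last sum is at most
\[
 C_3^{\lambda/\lambda_2}\sqrt\eps\,\sum_{k\ge1}e^{\lambda k-\lambda_1k/2}\le\tfrac14\,C_3^{\lambda/\lambda_2}.
\]
We fix $\lambda$ so small that this does not exceed $\frac12$. Then $Q\le1+Q/2$, so $Q\le2$ for all $n$, $\phi$ and $t_*$. Inequality \eqref{E:ren} completes the proof.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{L:tight}
Let $u_0\in E$.
\begin{description}
\item[(a)] $\sup_{n,t}\dist\bigl(P^n_t(u_0',\cdot),P^n_t(u_0,\cdot)\bigr)\to0$ as $u_0'\to u_0$ in $E$.
\item[(b)] $\sup_{n,t}\dist\bigl(P^n_{t+s}(u_0,\cdot),P^n_t(u_0,\cdot)\bigr)\to0$ as $s\downarrow0$.
\item[(c)] For every $t\ge0$ the measures $P^n_t(u_0,\cdot)$, $n\in\N$, form a relatively compact subset of $\mathcal{P}(E)$.
\end{description}
\end{lemma}

\begin{proof}
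Choose $L$ with $u_0\in\kcal_L$. If $\|u_0'-u_0\|_E\le\delta$, then by Lemma \ref{L:coupling} the supremum in (a) is at most $\eps+\eps\sum_ke^{-\lambda_1k}$. This proves (a).

Let $u_n$ be the solution of \eqref{E:tamed}. The process $z$ in \eqref{E:split} does not depend on $n$, is continuous in $E$ and starts from $u_0$. Hence Lemma \ref{L:local} gives $\sup_n\|u_n(s)-u_0\|_E\to0$ almost surely as $s\downarrow0$. Since $P^n_{t+s}\phi(u_0)=\e P^n_t\phi(u_n(s))$, assertion (b) follows from (a).

For (c), fix $s>0$ and let $\bar\mu_n:=s^{-1}\int_t^{t+s}P^n_r(u_0,\cdot)\,dr$. By Lemma \ref{L:apriori}, $\int\|u\|_V^2\,d\bar\mu_n$ is bounded in $n$. Moreover, $\ecal(t+s)$ is bounded in probability, uniformly in $n$. Hence Lemma \ref{L:far}, together with \eqref{E:tail} and \eqref{E:Vbeta}, shows that for every $\eps>0$ there is $R$ such that
\[
 \sup_n\bar\mu_n\bigl\{u:\|u\|_{E(D_R)}>\eps\bigr\}\le\eps .
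\]
So $(\bar\mu_n)$ is tight on $E$. By (b), $\dist(\bar\mu_n,P^n_t(u_0,\cdot))\to0$ as $s\downarrow0$, uniformly in $n$. Since $1_E\in\lcal$, we infer that $P^n_t(u_0,E)=1$. We infer also that the set in (c) is totally bounded, and thus relatively compact.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}

\noindent
\emph{Step 1. The transition function.} By Lemma \ref{L:tight} and the Arzel\`a-Ascoli Theorem there is a subsequence along which $P^n_t(u_0,\cdot)$ converges in $\mathcal{P}(E)$, uniformly on compact subsets of $[0,\infty)\times E$. From now on $n$ runs over this subsequence. The limit $P_t(u_0,\cdot)$ has property (i).

Let $\phi_n$ be uniformly bounded Borel functions on $E$ converging, uniformly on compact sets, to a continuous function $\phi$. If $u_0^n\to u_0$ in $E$, then $P^n_t(u_0^n,\cdot)\to P_t(u_0,\cdot)$, and this sequence of measures is tight. Hence $P^n_t\phi_n\to P_t\phi$ uniformly on compact sets, and $P_t\phi$ is continuous. It follows that $P_t$ satisfies the Chapman-Kolmogorov equation. By induction it follows also that, for $u_0\in E$, the finite-dimensional distributions of $u_n$ converge to those of the Markov process with transition function $P_t$.

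\medskip\noindent
\emph{Step 2. Martingale solutions.} We argue by compactness, as in \cite[Section 5]{BM}. Let $u_0\in H$ and let $(\varphi_j)\subset\vcal$ be dense in $V$. By \eqref{E:tamed} and Lemma \ref{L:apriori}, the process $(u_n,\varphi_j)_H$ is the sum of a multiple of a Brownian motion and of a process bounded in probability in $W^{1,4/3}(0,T)$. Write $\ecal_n$ for the functional $\ecal$ of $u_n$. The random variables
\[
 \Bigl(\bigl((u_n,\varphi_j)_H\bigr)_j,\ \bigl(\ecal_n(k)\bigr)_k,\ (W^k)_k\Bigr)
\]
are then tight in the Polish space $C([0,\infty))^{\N}\times\R^{\N}\times C([0,\infty))^{\N}$. We pass to a further subsequence and apply the Skorokhod Theorem. The first two components are measurable functions of the third. So on the new probability space they are again those of the solution $u_n$ of \eqref{E:tamed}, now driven by a Wiener process $W_n$.

Almost surely, $\sup_n\ecal_n(T)<\infty$ for every $T$. Thus $u_n$ converges to some $u$, weakly in $L^2(0,T;V)$, and weakly in $H$ uniformly on $[0,T]$. By the Rellich Theorem, for all $R,\eps>0$ there are $J$ and $C$ such that
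\begin{equation}\label{E:Ehrling}
 \|w\|_{L^2(B_R)}\le\eps\|w\|_V+C\sum_{j\le J}|(w,\varphi_j)_H|,\qquad w\in V .
\end{equation}
Hence $u_n\to u$ in $L^2((0,T)\times B_R)$ for every $R$. By \eqref{E:g1}, the norm of $g_n(u_n)$ in $L^1((0,T)\times\R^3)$ is at most $n^{-1/2}\ecal_n(T)$, which tends to $0$. We can therefore pass to the limit in \eqref{E:tamed}, tested with $\varphi\in\vcal$.

The independence of the future increments of $W_n$ from the past of $(u_n,W_n)$ is preserved in the limit. So the limit $W$ is a Wiener process for the usual augmentation of the filtration generated by $(u,W)$. Inequality \eqref{E:EI} follows from Lemma \ref{L:apriori}, the Fatou Lemma, and the uniform integrability of $\int_0^t(f,u_n)_H\,ds$. Thus $u$ is a martingale solution. If $u_0\in E$, then Step 1 identifies its finite-dimensional distributions. Hence $P_t$ is a Markov solution.

\medskip\noindent
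\emph{Step 3. Mixing.} For $u_0,u_0'\in E$, Lemma \ref{L:mixing} and the first estimate of Lemma \ref{L:apriori} pass to the limit. Therefore
\[
 \dist\bigl(P_{t+s}(0,\cdot),P_t(0,\cdot)\bigr)\le Ce^{-\lambda t}\int(1+|u|_H^2)\,P_s(0,du)\le Ce^{-\lambda t}.
\]
By completeness, $P_t(0,\cdot)$ converges to some $\mu\in\mathcal{P}(E)$, and the estimate in (ii) follows. The measure $\mu$ is invariant by the Feller property. It is the only invariant probability measure, because $P_t(u_0,\cdot)\to\mu$ for every $u_0\in E$. By \eqref{E:EI}, the averages $t^{-1}\int_0^tP_s(0,\cdot)\,ds$ have bounded second moments in $V$. They converge to $\mu$, and lower semicontinuity gives $\int\|u\|_V^2\,d\mu<\infty$.

Finally, let $u_0\in H$, let $u$ be the solution from Step 2, and let $\phi$ be as in (iii). Let $\Pi_J$ be the orthogonal projection in $H$ onto the span of $\varphi_1,\dots,\varphi_J$. The function $\phi\circ\Pi_J$ belongs to $\lcal$ and is weakly continuous. We apply Lemma \ref{L:mixing} to it with $u_0'=0$, and let first $n\to\infty$ and then $J\to\infty$. This gives $|\e\phi(u(t))-P_t\phi(0)|\le C(1+|u_0|_H^2)e^{-\lambda t}$. Together with (ii) it proves (iii). \qed

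\section{An Example}\label{S:Example}

\noindent
Let $Y:=L^2(\R^3,\R^3)$, $a>\frac32$, $b>\frac52$, $c\ne0$, and
\[
 G\xi:=c\,\Pi\bigl[\langle x\rangle^{-a}(I-\Delta)^{-b/2}\xi\bigr].
\]
We check (A.3) with any $\beta\in(0,1]$ smaller than $a-\frac32$ and any integer $m\ge\max(a,b)$.

The operator in the square brackets has the kernel $\langle x\rangle^{-a}J_b(x-y)$, where the Bessel kernel $J_b$ belongs to $H^1$. Since $\langle x\rangle^{\beta-a}\in L^2$, this operator is Hilbert-Schmidt from $Y$ to $\langle x\rangle^{-\beta}H^1$. The projection $\Pi$ is bounded on the latter space, because it commutes with derivatives and $\langle x\rangle^{2\beta}$ is a Muckenhoupt $A_2$ weight. So $G:Y\to V_\beta$ is Hilbert-Schmidt.

If $\varphi\in H^m$ is divergence-free and vanishes in $D_R$, then $\varphi=G\xi$ with
\[
 \xi:=c^{-1}(I-\Delta)^{b/2}\bigl(\langle x\rangle^a\varphi\bigr),\qquad |\xi|_Y\le CR^m\|\varphi\|_{H^m}.
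\]
This is condition \eqref{E:G}.

\section{Further properties}\label{S:Further}

\subsection{Failure of the strong Feller property}

\noindent
The distance $\dist$ in Theorem \ref{T:main} cannot be replaced by the total variation, either in (i) or in (ii).

\begin{theorem}\label{T:singular}
Let $P_t$ be the Markov solution constructed in Section \ref{S:proof}. There is $\bar u\in E$ such that, for every $t\ge0$, the measures $P_t(c\bar u,\cdot)$, $c\in[0,1]$, are pairwise singular.
\end{theorem}

\begin{proof}
Fix $0<\alpha<\min(\beta,\frac16)$, a unit vector $e$ and a nonzero $\varphi\in\vcal$. Put
\[
 \bar u:=\sum_{j\ge1}2^{-j\alpha}\varphi(\cdot-2^je),\qquad [u]:=\limsup_{R\to\infty}R^\alpha\|u\|_{L^2(D_R)} .
\]
By \eqref{E:tail}, $\sup_s\|S(s)\bar u\|_{E(D_R)}\le CR^{-\alpha}$ for $R\ge1$. Since $S(t)\varphi$ is a nonzero Schwartz function, the $L^2$ norm of $S(t)\bar u$ on the ball with centre $2^je$ and radius $2^{j-2}$ equals $2^{-j\alpha}(|S(t)\varphi|_H+o(1))$. Thus $0<[S(t)\bar u]<\infty$.

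Let $u_0:=c\bar u$. We work on the probability space of Step 2 in Section \ref{S:proof}, where $\sup_n\ecal_n(t)<\infty$ almost surely. We use the splitting \eqref{E:split}. Since $\alpha<\beta$ and $6\alpha<1$, Lemma \ref{L:far} applies with $\eps=CR^{-\alpha}$ to all $n$ simultaneously, as soon as $R$ exceeds a finite random number. Together with \eqref{E:Vbeta} it gives
\[
 \sup_n\|u_n(t)-S(t)u_0\|_{L^2(D_{2R})}=O(R^{-2\alpha}+R^{-\beta}),\qquad R\to\infty .
\]
The weak limit $u(t)$ satisfies the same bound. Hence $[u(t)]=c\,[S(t)\bar u]$ almost surely. Different values of $c$ thus give measures carried by disjoint Borel sets.
\end{proof}

\subsection{The equations without friction}

\noindent
For $\gamma=0$ we may again assume $\nu=1$, and Definitions \ref{D:mart} and \ref{D:Markov} are read with $A:=-\Delta$. We make no claim about invariant measures in this case.

\begin{theorem}\label{T:undamped}
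Let $\gamma=0$ and assume (A.1)--(A.3). Then \eqref{E:NS} has a Markov solution for which $(t,u_0)\mapsto P_t(u_0,\cdot)$ is continuous from $[0,\infty)\times E$ to $\mathcal{P}(E)$.
\end{theorem}

\begin{proof}
Fix $T_0\in\N$, restrict all times to $[0,T_0]$, and let all constants depend on $T_0$. Apart from Lemmas \ref{L:recurrence} and \ref{L:mixing}, which are not needed now, the friction was used in two ways.

First, it provided the exponential factors in the bounds for $S(t)$ and $k_j$ in Section \ref{S:Setting}. On $[0,T_0]$ these bounds remain true once their constants are multiplied by $e^{T_0}$.

Second, it provided the zero-order terms on the left-hand sides of \eqref{E:energy_v}, of \eqref{E:LEI}, and of the It\^o formula in Lemma \ref{L:apriori}. In Appendix B this term is used only in Step 1. In each case we add the missing term to both sides and apply the Gronwall Lemma on $[0,T_0]$.

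Hence Lemmas \ref{L:tamed}--\ref{L:shield} and \ref{L:apriori}--\ref{L:coupling} hold on $[0,T_0]$, and Lemma \ref{L:tight} holds with $t$ restricted to $[0,T_0-1]$. Since $T_0$ is arbitrary, Steps 1 and 2 of Section \ref{S:proof} give the assertion.
\end{proof}

\section*{Appendix A}

\noindent
\textbf{Proof of Lemma \ref{L:tamed}.} The argument is standard, compare \cite{RZ,HR}. We use the Galerkin method with a sequence $(\varphi_j)\subset\vcal$ dense in $V$. Since $\int(u\otimes v):\nabla v=0$, inequality \eqref{E:g2} shows that the approximations satisfy \eqref{E:energy_v}. We have
\[
 \|v\|_{10/3}\le C|v|_H^{2/5}\|v\|_V^{3/5},\qquad |u|^4\le g_n(u)\cdot u+n|u|^2 .
\]
By the Gronwall Lemma, the approximations are therefore bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)\cap L^4$, for fixed $n$. Their scalar products with each $\varphi_j$ are equicontinuous. By \eqref{E:Ehrling}, a subsequence converges in $L^2((0,T)\times B_R)$ for every $R$, and its limit solves \eqref{E:v}.

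Every solution in this class satisfies $\partial_tv\in L^2(0,T;H^{-1})+L^{4/3}$, with $p_1\in L^2$, $\nabla p_2\in L^{4/3}$ and $p_2\in L^{4/3}(0,T;L^{12/5})$. Mollification in $x$ then shows that $v\in C([0,T];H)$ and that the equation may be tested with $\phi v$. We have
\[
 -2\int\phi v\cdot\diver(u\otimes u)=\int|v|^2u\cdot\nabla\phi+2\int(u\otimes z):\nabla(\phi v).
\]
Together with \eqref{E:g1} and \eqref{E:g2} this gives \eqref{E:LEI}, and with $\phi=1$ it gives \eqref{E:energy_v}.

Let $u,u'$ correspond to two solutions with the same $z$, and let $w:=u-u'$. Put $a:=(|u|^2-n)_+$ and $a':=(|u'|^2-n)_+$. Then
\[
 (g_n(u)-g_n(u'))\cdot w=\tfrac12(a+a')|w|^2+\tfrac12(a-a')(|u|^2-|u'|^2)\ge\tfrac12(|u|^2-n)|w|^2 .
\]
On the other hand,
\[
 |\langle B(u)-B(u'),w\rangle|\le\int|u||w||\nabla w|\le\tfrac12\|\nabla w\|_2^2+\tfrac12\int|u|^2|w|^2 .
\]
Thus $\frac d{dt}|w|_H^2\le n|w|_H^2$. This proves uniqueness and continuous dependence on $v(0)$. By uniqueness the whole Galerkin sequence converges, which gives the measurability. \qed

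\medskip\noindent
\textbf{Proof of Lemma \ref{L:local}.} On the set of measurable $v:[0,T]\to E$ with $\sup_t\|v(t)\|_E\le L$ consider the map
\[
 \mathcal{T}v(t):=-\int_0^tS(t-s)\Pi\bigl[\diver(u\otimes u)+g_n(u)\bigr]ds,\qquad u=v+z .
\]
Put $q(t):=L(1\wedge t)^{1/5}$. By \eqref{E:Oseen}, \eqref{E:g1} and Lemma \ref{L:conv}, we have $\|\mathcal{T}v(t)\|_E\le CL(q(t)+q(t)^2)$, and the Lipschitz constant of $\mathcal{T}$ is at most $C(q(T)+q(T)^2)$. For small $c_0$ there is therefore a fixed point with the asserted bound. For it, $u\otimes u$ is bounded in $L^2$ and $g_n(u)$ is bounded in $L^{6/5}$. So it belongs to $\zcal_T$ and coincides with the solution from Lemma \ref{L:tamed}. \qed

\section*{Appendix B}

\noindent
\textbf{Proof of Lemma \ref{L:far}.} We write $g:=g_n(u)$ and extend $v,z,u,g,p$ by zero to negative times. Since $v(0)=0$, equation \eqref{E:v} and inequality \eqref{E:LEI} hold on $(-\infty,T]$. All constants are absolute, and $\eps$ is assumed to be small. The condition on $R$ implies that $R\ge1$ and
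\begin{equation}\label{B:R}
 R^{-3/4}N^{5/2}\le\eps^4 .\tag{B.1}
\end{equation}

\medskip\noindent
\emph{Step 1. The energy outside $B_{2R}$.} Let $\psi(x):=\psi_1(x/R)$, where $\psi_1$ is smooth, takes values in $[0,1]$, vanishes on $B_1$ and equals $1$ on $D_2$. We use \eqref{E:LEI} with $\phi=\psi^2$. The Calder\'on-Zygmund and Hardy-Littlewood-Sobolev inequalities give $\|p_1\|_{3/2}\le C\|u\|_3^2$ and $\|p_2\|_{12/5}\le C\|g\|_{4/3}$. Moreover, $\|\nabla\phi\|_{12}\le CR^{-3/4}$ and $\|u\|_3^2\le C|u|_H\|u\|_V$. Hence the terms containing derivatives of $\phi$ are bounded by
\[
 CR^{-1}\bigl(|v|_H^2+\|u\|_3^3+\|z\|_3^3\bigr)+CR^{-3/4}\|g\|_{4/3}|v|_H\le CR^{-3/4}N^{3/2}X,
\]
where $X:=1+\|u\|_V^2+\|g\|_{4/3}^{4/3}$. The other terms on the right-hand side are at most
\[
 2\int\phi\bigl(|v||z|+|z|^2\bigr)|\nabla v|+\frac12\int\phi|z|^4\le\frac12\int\phi|\nabla v|^2+4\eps^2\|\psi v\|_{10/3}^2+C\eps^4 .
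\]
We have $\|\psi v\|_{10/3}^2\le C\int\phi(|\nabla v|^2+|v|^2)+CR^{-2}N$. So for small $\eps$
\[
 \frac d{dt}\int\phi|v|^2+\int\phi\Bigl(|\nabla v|^2+|v|^2+\frac12|g|^{4/3}\Bigr)\le C\eps^4+CR^{-3/4}N^{3/2}X .
\]
Since $\int_0^te^{-(t-s)}X\,ds\le2N$, the Gronwall Lemma and \eqref{B:R} give $\int\phi|v(t)|^2\le C\eps^4$. Integrating also over $(t-1,t)$, we obtain
\begin{equation}\label{B:tail}
 \int_{D_{2R}}|v(t)|^2+\int_{t-1}^t\int_{D_{2R}}\bigl(|\nabla v|^2+|g|^{4/3}\bigr)\le C\eps^4,\qquad t\le T .\tag{B.2}
\end{equation}
This contains the first assertion of the lemma.

\medskip\noindent
\emph{Step 2. Decay on small cylinders.} Fix $t_0\le T$ and $|x_0|\ge3R$. For $r\le1$ let $B^r$ be the ball with centre $x_0$ and radius $r$, let $Q_r:=(t_0-r^2,t_0)\times B^r$, and let $\bar p_r(t)$ be the mean of $p(t)$ over $B^r$. We define
\begin{align*}
 \sE(r)&:=\frac1r\sup_{t_0-r^2<t<t_0}\int_{B^r}|v|^2+\frac1r\iint_{Q_r}\bigl(|\nabla v|^2+|g|^{4/3}\bigr),\\
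 \sP(r)&:=r^{-3/2}\|p-\bar p_r\|_{L^{4/3}_tL^{3/2}_x(Q_r)},\qquad
 \sZ(r):=r^{2/5}\|z\|_{L^\infty_tL^5_x(Q_r)}\le\eps r^{2/5}.
\end{align*}
We claim that for $\theta\in(0,\frac12]$
\begin{align}
 \sE(\theta r)&\le C\theta^2\sE+C\theta^{-6}\sP^2+C_\theta\bigl(\sE^{3/2}+\sZ\sE+\sZ^4\bigr),\label{B:E}\tag{B.3}\\
 \sP(\theta r)&\le C\theta^{3/2}\sP+C_\theta\bigl(\sE+\sE^{3/4}+\sZ^2\bigr),\label{B:P}\tag{B.4}
\end{align}
where the right-hand sides are evaluated at $r$.

We drop the term $2\phi|v|^2$ from the left-hand side of \eqref{E:LEI}. The remaining inequality, the equation $-\Delta p=\partial_i\partial_j(u_iu_j)+\diver g$ and our three quantities are invariant under the parabolic scaling which multiplies $v,z,p,g$ by $r,r,r^2,r^3$. So we may take $r=1$ and $(t_0,x_0)=(0,0)$. By the Sobolev inequality,
\[
 \|v\|_{L^4_tL^3_x(Q_1)}+\|v\|_{L^2_tL^{10/3}_x(Q_1)}\le C\sE^{1/2}.
\]
Let $\phi(t,x):=\theta^2\Gamma_{\theta^2-t}(x)\,\omega(t,x)$, where the smooth cut-off $\omega$ equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. Then $\phi\ge C^{-1}\theta^{-1}$ on $Q_\theta$, and on $Q_1$
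\[
 \phi\le C\theta^{-1},\qquad|\nabla\phi|\le C\theta^{-2},\qquad|\partial_t\phi+\Delta\phi|\le C\theta^2 .
\]
Since $\diver v=0$, we may replace $p$ by $p-\bar p_1$ in \eqref{E:LEI}. After integration in time, the four terms on its right-hand side are bounded respectively by
\[
 C\theta^2\sE,\qquad C\theta^{-2}\bigl(\sE^{3/2}+\sZ\sE+\sP\sE^{1/2}\bigr),\qquad C_\theta\bigl(\sZ\sE^{1/2}+\sZ^2\bigr)\sE^{1/2},\qquad C_\theta\sZ^4 .
\]
The Young inequality gives \eqref{B:E}.

For \eqref{B:P}, let $q$ be given by \eqref{E:p} with $u\otimes u$ and $g$ multiplied by $1_{B_1}$. Then
\[
 \|q\|_{L^{4/3}_tL^{3/2}_x(Q_1)}\le C\bigl(\|u\|_{L^{8/3}_tL^3_x(Q_1)}^2+\|g\|_{L^{4/3}(Q_1)}\bigr)\le C\bigl(\sE+\sZ^2+\sE^{3/4}\bigr).
\]
The function $p-\bar p_1-q$ is harmonic in $B_1$. By the interior gradient estimate, its deviation from its mean in $L^{3/2}(B_\theta)$ is at most $C\theta^3$ times its norm in $L^{3/2}(B_1)$. This gives \eqref{B:P}.

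We return to the original variables and put $\Phi:=\sE+\theta^{-8}\sP^2$. By \eqref{B:E} and \eqref{B:P},
\[
 \Phi(\theta r)\le C\theta^2\Phi(r)+C_\theta\bigl(\Phi(r)^{3/2}+\Phi(r)^2+\eps\Phi(r)+\eps^4r^{8/5}\bigr).
\]
We fix $\theta$ with $C\theta^2\le\frac12\theta^{3/2}$. If $8C_\theta\eps\le\theta^{3/2}$, then the inequality $\Phi(r)\le\eps^2r^{3/2}$ implies the same inequality at $\theta r$.

It remains to check it at $r=1$. By \eqref{B:tail}, $\sE(1)\le C\eps^4$. We split the sources in \eqref{E:p} into their parts in $D_{2R}$ and in $B_{2R}$. By \eqref{B:tail} and the Sobolev inequality in $D_{2R}$, whose constant does not depend on $R\ge1$, the first part contributes at most $C\eps^2$ to $\sP(1)$. The second part is at a distance at least $R/2$ from $B^1$. The pressure it generates is therefore bounded on $B^1$ by
\[
 CR^{-3}|u|_H^2+CR^{-2}\|g\|_{L^1(B_{2R})}\le CR^{-3}N+CR^{-5/4}\|g\|_{4/3}.
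\]
By \eqref{B:R}, this contributes at most $C\eps^4$. Thus $\Phi(1)\le C\eps^4\le\eps^2$. By induction,
\begin{equation}\label{B:Morrey}
 \sE(r)\le C\eps^2r^{3/2},\qquad 0<r\le1 .\tag{B.5}
\end{equation}

\medskip\noindent
\emph{Step 3. The bound in $L^5$.} Let $t\le T$. The Duhamel formula on $[t-1,t]$, together with \eqref{E:Oseen} and \eqref{E:kj}, gives for almost every $x$
\[
 |v(t,x)|\le C\int\frac{|v(t-1,y)|}{(1+|x-y|)^4}\,dy+C\int_{t-1}^t\!\int\Bigl(\frac{|v|^2+|z|^2}{\varrho^4}+\frac{|g|}{\varrho^3}\Bigr)dy\,ds,
\]
where $\varrho=\varrho(t-s,x-y)$. Let $|x|\ge3R$. The points $y\in B_{2R}$ contribute at most $CR^{-2}N\le C\eps$. For $y\in D_{2R}$ we distinguish three parts.
\begin{itemize}
\item The first integral, and the terms with $v$ and $g$ in the region $|x-y|\ge1$, are at most $C\eps$ by \eqref{B:tail}.
\item The terms with $v$ and $g$ in the region $|x-y|<1$ are estimated by \eqref{B:Morrey} with $(t_0,x_0)=(t,x)$. Summing over $r=2^{-j}$, $j\ge0$, we bound them by
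\[
 C\sum_r\bigl(r^{-1}\sE(r)+r^{-1}\sE(r)^{3/4}\bigr)\le C\eps\sum_r\bigl(r^{1/2}+r^{1/8}\bigr)\le C\eps .
\]
\item The term with $z$ is a function $\tilde v(x)\ge0$, and $\|\tilde v\|_5\le C\eps^2$ by Lemma \ref{L:conv}.
\end{itemize}
Therefore $|v(t)|\le\min(|v(t)|,C\eps)+\tilde v$ on $D_{3R}$. By \eqref{B:tail}, the first summand has norm at most $C\eps$ in $L^2(D_{3R})$, and hence also in $L^5(D_{3R})$. We conclude that $\|v(t)\|_{E(D_{3R})}\le C\eps$. Since $u=v+z$, the lemma follows. \qed

\end{document}
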